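\documentclass[fleqn]{amsart}
\usepackage{amssymb, amsmath, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{On the Hopf crossing number of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Hopf crossing number $h$ with the classical crossing number $c$. We prove that there is a universal constant $C$ such that
$h(L)\le c(L)\le C(h(L)+1)$ whenever $L$ is an alternating knot or a prime alternating link.
So, up to a constant factor, Tait's conjecture on the minimality of reduced alternating diagrams remains true for projections along the Hopf fibration.
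As consequences, only finitely many alternating knots share a given Hopf crossing number, and $h$ grows linearly on the torus knots $T(2,n)$ and on twist knots.
The proof combines normal surfaces with a fixed point theorem for surface homeomorphisms that are simplicial outside a small set.
\end{abstract}
\maketitle

\section{Introduction}
Tait conjectured that a reduced alternating diagram of a link $L$ realizes the crossing number $c(L)$. This was proved by Kauffman, Murasugi and Thistlethwaite (see \cite{K},\cite{Mu},\cite{Th}).
One may ask what is left of this statement when links are projected along the circles of the Hopf fibration $p:S^3\to S^2$ instead of parallel lines.
The least number of double points in a generic projection of this kind is the {\it Hopf crossing number} $h(L)$.
It goes back to Fiedler \cite{F}. Mroczkowski studied it in \cite{M1},\cite{M2},\cite{M3} by means of arrow diagrams, which are equivalent to Turaev's gleams \cite{Tu}.

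Always $h(L)\le c(L)$, but there is no general inequality in the other direction, since $h$ vanishes on all torus knots $T(n,n+1)$.
An arc may wind any number of times along a fiber at no cost, and this makes lower bounds difficult.
One such bound is a multiple of the hyperbolic volume \cite{CT}, which for a prime alternating link is comparable to the number of twist regions \cite{L1}.
Another comes from the $k$-moves of \cite{M2} and the values of the Jones polynomial at roots of unity.
Neither of them grows when a single twist region gets long.
The unboundedness of $h$ on the knots $T(2,n)$ is suggested in \cite{M2} and left open there.
In \cite{M3} it is shown that $h/c$ is asymptotically at most $\frac12$ for these knots and for twist knots, and it is asked how small this ratio can become on alternating knots.

We prove that the ratio stays away from zero. There is a universal constant $C$ such that
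\[c(L)\le C\,(h(L)+|L|)\]
for every alternating link $L$ with $|L|$ components (see Theorem~\ref{thm:hopf}). For prime links $|L|$ can be replaced by $1$, and for composite links it cannot.
We do not compute $C$.

The idea is as follows. A Hopf projection cuts the link exterior into a linear number of tetrahedra and some solid tori, and all the winding is hidden in the solid tori.
We put a checkerboard surface in normal form. Passing from each sheet to the next gives a self-map of the surface, which is simplicial almost everywhere and shifts the crossings in each twist region.
If the link has many crossings, this map must fix a vertex. The vertex lies on the core of a solid torus, and that core is regularly homotopic, as a framed curve, to the circle around a twist region.
This circle has framing $0$, whereas a Hopf fiber has framing $\pm1$, a contradiction.

We use Lackenby's description of the guts of checkerboard surfaces \cite{L1}, and we treat parallel normal discs as he does in \cite{L2}.
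The two-coloring in Lemma~\ref{lem:half} is in the spirit of the $\Z/2$ colorings of Jaco, Rubinstein and Tillmann \cite{JRT}.
Moving vertices to fixed points and counting positive triangles is adapted from Thurston's straightening \cite{T} and the Milnor--Wood inequality.

Section~\ref{sec:odd} turns arrow diagrams into decompositions of the exterior. Section~\ref{sec:check} describes the product part of the complement of a checkerboard surface.
The self-map is constructed in section~\ref{sec:normal}, and its fixed point is found in section~\ref{sec:fixed}.
In section~\ref{sec:main} we compare the framings and obtain Theorems~\ref{thm:odd} and~\ref{thm:hopf}. Section~\ref{sec:appl} collects consequences.

\section{Arrow diagrams and odd decompositions}\label{sec:odd}
Throughout, $M$ is the exterior of $L$, and $O(x)$ is a quantity bounded in absolute value by a universal constant times $x$.
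Simplices of a triangulation may have faces identified with each other.

A framed immersed closed curve in $S^3$ gives a loop in the bundle of oriented frames, whose fundamental group is $\Z/2$.
For the round circle with framing $0$ this loop is not contractible. Adding a twist to the framing changes its class, and a crossing change alters the self-linking number by $2$.
So the loop of a framed knot is contractible exactly when the framing is odd.

An {\it odd decomposition of size $t$} of $M$ consists of disjoint solid tori $V_i$ in the interior of $M$, called {\it tubes}, and a triangulation with $t$ tetrahedra of the closure $N$ of their complement.
We require that each $\partial V_i$ has one vertex and two triangles, and that one of its three edges, $f_i$, is a longitude defining an odd framing of the core of $V_i$.
The meridian of $V_i$ may cross the other two edges any number of times.

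\begin{lemma}\label{lem:decomp}
The exterior of any link $L$ has an odd decomposition of size $O(h(L)+|L|)$.
\begin{proof}
Take a projection with $h(L)$ crossings. Adding at most $2|L|$ crossings, we make $p(L)$ a connected $4$-valent graph with $n\ge1$ vertices.
Let $R$ be its regular neighborhood in $S^2$. The complement of $R$ consists of discs, and their preimages are the tubes.

Choose a trivialization $p^{-1}(R)=R\times S^1$ in which $L$ is a standard crossing near each vertex and is horizontal elsewhere.
This can be done near the vertices and then extended along the edges by following $L$. In this trivialization there are no arrows.
Hence $N$ is glued from $n$ copies of one standard piece by standard maps, as in \cite{CT}.
It has a triangulation with $O(n)$ tetrahedra, in which the torus over a $j$-gon is a cycle of $j$ annuli, each bounded by fibers and made of two triangles.
Attaching the product of a triangle and a circle replaces two adjacent annuli by one, at the cost of $O(1)$ tetrahedra.
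We repeat this until each torus has two triangles, and take for $f_i$ the edge that is a fiber. Two Hopf fibers have linking number $\pm1$, so the framing is odd.
\end{proof}
\end{lemma}

\section{Checkerboard surfaces}\label{sec:check}
Until Theorem~\ref{thm:odd}, $L$ is a non-trivial, non-split alternating link. By \cite{Me}, it is a connected sum of prime alternating links $L_1,\dots,L_k$.
Choose for each $L_i$ a prime, reduced, twist-reduced alternating diagram $D_i$ (see \cite{L1}), with checkerboard surfaces $S_i$ and $S_i'$.
Let $S$ and $S'$ be the boundary connected sums of the $S_i$ and of the $S_i'$. They span $L$, and
\begin{equation}\label{eq:cross}
c(L)\le\sum_i c(D_i)=2-\chi(S)-\chi(S').
\end{equation}
Everything said below about $S$ also applies to $S'$.

Let $Y$ be a regular neighborhood of $S$ in $M$, let $X$ be the closure of its complement, and put $F=X\cap Y$.
The surface $F$ is orientable, incompressible and boundary-incompressible (see \cite{L1},\cite{O}).
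The manifold $Y$ is an $I$-bundle. Let $\tau$ be the involution of $F$ exchanging the ends of its fibers.

Call the regions forming $S_i$ shaded. A {\it row} of length $n\ge2$ is a maximal set of $n$ crossings of some $D_i$ joining the same two shaded regions.
As $D_i$ is twist-reduced, consecutive crossings of a row are separated by unshaded bigons.
Enclose the rows in disjoint balls, away from the spheres separating the summands.
In such a ball, $S$ looks like the fiber surface of $T(2,\pm n)$ outside a thin neighborhood of an arc that crosses one bigon.
Up to mirror image, this torus link is $w^2=z^n$ in $S^3\subset\C^2$. Its fiber surfaces are permuted by the flow
\[(w,z)\mapsto(e^{is/2}w,\;e^{is/n}z),\]
which we modify near the link to be a rotation along meridians. We use three standard properties of this flow.

\begin{enumerate}[label=(\roman*)]
\item The fiber retracts onto a graph $\Theta$ with two vertices, where $z=0$, and with one edge through each crossing. The monodromy exchanges the vertices and sends each edge to the next.
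\item At each crossing the fiber contains a {\it crossing arc} joining the two strands. Up to isotopy, the flow carries each crossing arc to the next one, sweeping out a bigon.
\item The orbit through the vertices of $\Theta$ is the unknot $z=0$, called the {\it crossing circle}. One trip along it turns its normal disc by $4\pi/n$ with respect to the framing $0$.
\end{enumerate}

The part of $S$ in a ball has two copies in $F$. Let $\sigma:F\to F$ be the monodromy on the copy facing the direction of the flow, the inverse monodromy on the other copy, and the identity outside the balls.
The vertices of the copies of $\Theta$ in $F$ are called {\it centers}. There are four for each row.

Let $\E\subset X$ be a regular neighborhood of the union of the annuli $X\cap\partial M$, the $n-1$ bigons of each row, and the discs separating the summands.
It is an $I$-bundle, with horizontal boundary $E=\E\cap F$. We take its fibers to be flow lines in the balls, and to join $x$ to $\tau x$ elsewhere.
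We enlarge $\E$ by an isotopy so that it contains the flow lines starting on the first $n-1$ edges of each $\Theta$.
If $S_i$ is itself the fiber surface of a $(2,n)$ torus link, we include in $\E$ the whole corresponding part of $X$.
Thus $E$ contains all centers, and the fiber starting at $x\in E$ ends at $\tau\sigma x$.

\begin{lemma}\label{lem:enclose}
Let $J\subset X$ be an $I$-bundle with horizontal boundary $J\cap F$, meeting $\partial M$ in a union of fibers. Suppose that no component of $J\cap F$ is planar.
Then an isotopy of the pair $(X,F)$ carries the fibers of $J$ to fibers of $\E$. The same holds with both $X$ and $\E$ replaced by $Y$.
\begin{proof}
Let $\iota$ be the involution of $J\cap F$. If a frontier circle or arc of $J\cap F$ cuts off a disc from $F$, then so does its image under $\iota$, because $F$ is essential.
The two discs and the vertical surface between them cut off a ball, over which we extend $J$. After this, $J\cap F$ is $\pi_1$-injective.
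No fiber is homotopic into $F$ relative to its ends. Otherwise $\iota$ would be homotopic in $F$ to the inclusion on some component, although it reverses the nonzero intersection form of that component.
So $J$ is essential. By the enclosing property of the characteristic submanifold (see \cite{JS},\cite{Jo}), it can be isotoped to a union of fibers in $\Sigma$, the union of the characteristic $I$-bundles of negative Euler characteristic.
This settles the case of $Y$.

In $X$, we may assume that each component of $\E$ is a union of fibers of $\Sigma$ or is disjoint from it. It remains to see that $\Sigma\setminus\E$ consists of collars.
Let $X_i$ be the part of $X$ belonging to a summand, and suppose that it is not contained in $\E$.
Then $X_i\setminus\E$ is the exterior of the surface $\hat S_i$ obtained by keeping one crossing from each row, and $\hat S_i$ is not a disc.
Lackenby proved that the complement of the characteristic submanifold of $X_i$ has the same Euler characteristic as $X_i\setminus\E$ (Theorem~5 and section~5 of \cite{L1}; for a twisted band both numbers are $0$).
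Hence each component of $\Sigma\setminus\E$ is a bundle over an annulus or a M\"obius band.
It is a collar unless it is the whole connected manifold $X_i\setminus\E$.
In that case $\hat S_i$ is an unknotted band with $j\ge3$ half-twists. Its exterior is a solid torus, and the horizontal boundary is either two annuli winding $j/2$ times or one annulus winding $j$ times.
Neither is the horizontal boundary of an $I$-bundle.
\end{proof}
\end{lemma}

\section{Normal form and the return map}\label{sec:normal}
Fix an odd decomposition of $M$ of size $t$. Both $|L|$ and the number of tubes are $O(t)$.
The meridian of $V_i$ meets $f_i$ once and the other two edges $j$ and $j+1$ times, for some $j$.
If $j\le4$, we triangulate the tube with $O(1)$ tetrahedra and add it to $N$. So we assume $j\ge5$.

Isotope $F$ to meet the tubes in as few meridian discs as possible and, subject to this, the edges of $N$ in as few points as possible.
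The usual moves make $F\cap N$ normal (see \cite{Ma}). The only new case is a boundary compression along an arc crossing an annulus of $\partial V_i\setminus F$.
Since $F$ separates $M$, such an arc joins two different meridian discs, and the compression would remove both.

Give $\partial V_i$ a flat metric in which the edges are straight and the meridians lying in $F$ are straight and equally spaced.
The {\it angle} is the linear map $\partial V_i\to\R/\Z$ that is constant on $f_i$ and has degree one on meridians.
Triangulate $F$ by dividing parallel quadrilaterals along parallel diagonals, and by coning each meridian disc to its {\it apex} on the core of the tube.

A {\it block} is the product between two adjacent parallel normal discs. A {\it slab} is the product between two consecutive meridian discs.
We fiber blocks and slabs compatibly by intervals, so that in each of them the segments of edges of $N$ joining two points of $F$ are fibers.
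In a block the fibers match the triangles linearly. On the annulus of a slab we interpolate linearly between these segments, and then we cone to the core.
Since $j\ge5$ and there are at least two meridians,
\begin{equation}\label{eq:angle}
\mbox{the angle changes by at most $1/10$ along any fiber in this annulus.}
\end{equation}

Thicken slightly the union of the blocks and slabs in $X$, and discard the components with planar horizontal boundary. Call the result $J_X$, and define $J_Y$ in the same way.
Let $\eta_X$ and $\eta_Y$ be the homeomorphisms of $F$ induced by the isotopies of Lemma~\ref{lem:enclose}. Put
\[\phi=(\eta_Y^{-1}\,\tau\,\eta_Y)(\eta_X^{-1}\,\tau\sigma\,\eta_X),\qquad \psi=\phi^2.\]
The {\it return map} $\psi$ is a homeomorphism of $F$, and it comes with an isotopy to $\sigma^2$.
Wherever one can follow four successive fibers, in $J_X$, $J_Y$, $J_X$ and $J_Y$, the map $\psi$ is given by following them.

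\begin{lemma}\label{lem:PQ}
The triangles of $F$ can be divided between two subcomplexes $P$ and $Q$ so that:
\begin{enumerate}[label=(\roman*)]
\item four successive fibers can be followed from every point of $P$, and $\psi$ is simplicial on $P$;
\item $P\cap Q$ has $O(t)$ simplices and $b_1(Q)=O(t)$;
\item every {\it periodic} vertex, meaning one whose $\psi$-orbit is finite and lies in $P$, is an apex. These vertices form $O(t)$ orbits.
\end{enumerate}
\begin{proof}
A tetrahedron contains at most five families of parallel discs, and a face contains at most three families of parallel arcs.
So, on either side of $F$, blocks and slabs carry all but $O(t)$ triangles linearly onto triangles.
Let $Q_0$ be the union of the $O(t)$ triangles that cannot be carried in this way four times in succession, starting into $X$.
Each component of $F\setminus Q_0$ is carried homeomorphically at each step. If it is not planar, it therefore travels through $J_X$ and $J_Y$.
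Let $P$ be the closure of the non-planar components. The components of $F\setminus Q_0$ have $O(t)$ ends and boundary curves in total, which gives (ii).

A vertex on an edge of $N$ moves along that edge in a constant direction, so it is not periodic. The periodic apexes of one tube form at most four orbits.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:rows}
There are $O(t)$ rows, and the sum of their lengths is at least $-\chi(S)-O(t)$.
\begin{proof}
First, $k=O(t)$. Indeed, put in normal form, as above, $k-1$ disjoint annuli separating the summands.
All but $O(t)$ complementary pieces consist of blocks and slabs only. Such a piece is an $I$-bundle with annular horizontal boundary, hence a solid torus. But each piece is the exterior of some $L_i$.

Twice the genus of $P$ is $-\chi(F)-O(t)$, and $\eta_X(P)\subset E$. Also $b_1(E)\le2\sum(n-1)+O(t)$, where the sum is over the rows. Hence
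\[-\chi(S)\le\sum(n-1)+O(t).\]
Add the same inequality for $S'$. By (\ref{eq:cross}), the number of rows is at most the total length of the rows of $S$ and $S'$, minus $\sum c(D_i)$, plus $O(t)$.
A crossing belongs to a row of each surface only in a Hopf link summand. So that total length is at most $\sum c(D_i)+2k$.
\end{proof}
\end{lemma}

\section{Fixed points of the return map}\label{sec:fixed}
If $F$ is disconnected, we work in one of its two components. Put $e=-2\chi(F)$ and assume $e>0$.
By Lemma~\ref{lem:rows}, there are $O(t)$ centers $o$, and their valences $n_o$ satisfy $\sum n_o\ge e-O(t)$.
We show that, if $e$ is much larger than $t$, then $\psi$ fixes an apex that corresponds to a center.

Let $q\ge2$ be an integer, to be chosen at the end. The constants in $O(\cdot)$ do not depend on it.
Let $W$ be the set of periodic vertices of period at most $q$, and put
\[F_W=\mathrm{int}\,F\setminus W,\qquad b=qt+e/q.\]
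Then $\psi(W)=W$ and $|W|=O(qt)$.

We consider subsurfaces of $F_W$ bounded by finitely many closed curves and proper arcs. Such a curve or arc is {\it trivial} if it cuts off a disc or a half-plane.
The {\it hull} of a subsurface is obtained by erasing the trivial curves and arcs, so that holes are filled and inessential pieces disappear.
Its {\it area} is $-2\chi$ of the hull plus the number of boundary arcs of the hull.
Up to the factor $\pi$, this is the hyperbolic area of the geodesic representative. So it is monotone, it is additive for complementary subsurfaces, and $F_W$ has area $e+2|W|$.
Cutting or gluing along a segment changes the area by $O(1)$.
Hence the area of a union of two subsurfaces is at most the sum of their areas, plus $O(1)$ for each crossing of their frontiers.

\begin{lemma}\label{lem:half}
There is a subsurface $A\subset P$ of $F_W$, disjoint from $\psi A$, such that the complement of $A\cup\psi A$ has area $O(b)$.
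\begin{proof}
The arrows $v\to\psi v$, for vertices $v$ of $P$, divide the vertices of $F$ into chains and cycles.
Give the value $0$ to the vertices of $W$. Give the values $1$ and $-1$ alternately along each chain and each remaining even cycle.
The remaining odd cycles have length greater than $q$. Write each of them as $x_0,x_1,\dots$ and, for an even $l$ with $0\le l<q$, give $x_i$ the value
\[(-1)^i\ \mbox{ if }i<l,\qquad 0\ \mbox{ if }i=l,\qquad (-1)^{i+1}\ \mbox{ if }i>l.\]
Now a vertex $v$ of $P$ is positive exactly when $\psi v$ is negative.
Let $H_i$ be the set of the vertices $x_i$ of all these odd cycles. Extend the values linearly over the triangles, and let $Z_l\subset F_W$ be the zero set.
No two apexes are adjacent, so $Z_l$ is a $1$-manifold away from $H_l$.

We claim that, for some $l$, a regular neighborhood of $Z_l$ has area $O(b)$.
Let $Z$ be the zero set obtained by giving the value $0$ to all of $H=H_0\cup\dots\cup H_{q-1}$. It does not depend on $l$.
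In $F_W\setminus H$, its non-trivial arcs form $O(e+qt)$ parallel classes. Choose $l$ so that only $O(t+e/q)$ classes have an end in $H_l$.
The set $Z_l$ arises from $Z$ by joining the arcs in adjacent pairs at each point of $H\setminus H_l$.
Consider a class running from $H_l$ to such a point. After the joining, at most two of its strands leave the disc spanned by the class, and the others come back as trivial arcs.
So the non-trivial arcs of $Z_l\setminus H_l$ ending in $H_l$ form $O(b)$ parallel classes.
Trivial arcs and parallel copies do not affect the hull of the neighborhood, and components missing $H_l$ have area $0$. This proves the claim.

Let $A^+$ be the set of points of $F_W$ whose barycentric weight on positive vertices is at least twice their weight on the other vertices outside $W$. Define $A^-$ likewise.
These sets are disjoint, their complement is a regular neighborhood of $Z_l$, and $\psi(A^+\cap P)=A^-\cap\psi P$.
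Let $U$ be a thin open regular neighborhood of $Q$ in $F_W$, and put $A=A^+\setminus U$.
The complement of $A\cup\psi A$ lies in the union of $U$, $\psi U$ and the neighborhood of $Z_l$.
By Lemma~\ref{lem:PQ}, $U$ and $\psi U$ have area $O(b)$, and the three frontiers cross in $O(t)$ points.
\end{proof}
\end{lemma}

Let $\hat A$ be the union of the components of positive area of the hull of $A$. It is disjoint from $\psi\hat A$. Cut $F_W$ along the boundaries of both, and put one vertex on each closed boundary curve.
Triangulate the pieces using only these vertices and the punctures, leaving bigons as they are. On $\psi\hat A$ use the image of the triangulation of $\hat A$.
From now on, triangles, edges and vertices refer to this new decomposition.
Triangles of $\hat A$ are {\it black}. We draw their edges inside $A$, radially near $W$.

A triangle is {\it thin} if one of its sides is a closed boundary curve that is essential in $F$.
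The number of triangles in a piece is its area plus the number of its closed boundary curves.
Only $O(|W|)$ of these curves are null-homotopic in $F$, since they enclose points of $W$. Therefore
\begin{equation}\label{eq:count}
\mbox{there are at most $e+O(b)$ non-thin triangles,}
\end{equation}
and all but $O(b)$ of them lie in $\hat A\cup\psi\hat A$.

Let $\D$ be the closed disc obtained by adding the ends to the universal cover $\tilde F$. Lifts of homeomorphisms of $F$ extend to $\D$.
The copies of $\Theta$ lift to disjoint trees, whose vertices we also call centers. Let $T$ be such a tree, together with its ends.
Each component of $\D\setminus T$ is bounded by a line of $T$, which we direct so that the component is on its right.
Let $\rho_T:\D\to T$ be the identity on $T$ and send each component to the forward end of its line.

Number the edges at a center $o\in T$ from $1$ to $n_o$, counterclockwise and from one end of the row to the other.
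The {\it label} $\lambda_o(x)$ of a point $x\ne o$ is the number of the edge leading from $o$ towards $\rho_T(x)$. We put $\lambda_o(o)=*$.
For distinct centers $o,o'$ and any $x\in\D$,
\begin{equation}\label{eq:nest}
\lambda_o(x)=\lambda_o(o')\quad\mbox{or}\quad\lambda_{o'}(x)=\lambda_{o'}(o).
\end{equation}
This is clear if $o$ and $o'$ lie in the same tree. If they lie in different trees $T$ and $T'$, consider the component of $\D\setminus T$ containing $o'$ and the component of $\D\setminus T'$ containing $o$.
These two cover $\D$, unless their bounding lines have the same two ends. In that case only those ends are missed, and the two components are sent to different ones, so (\ref{eq:nest}) still holds.

For three points with distinct labels at $o$, let $\omega_o=\pm1$ be their orientation in the cyclic order $1,\dots,n_o,*$. Otherwise let $\omega_o=0$.
By (\ref{eq:nest}), three points have distinct labels at no more than one center. So $\omega=\sum_o\omega_o$ is an alternating cocycle on $\D$ with $|\omega|\le1$.

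The isotopy from $\psi$ to $\sigma^2$ matches the lifts of $\psi^m$ with those of $\sigma^{2m}$.
Let $g_o$ be the lift of $\sigma^2$ fixing $o$, and let $\psi_o$ be the matching lift of $\psi$.
The map $g_o$ adds $\pm2$ to the numerical labels at $o$, modulo $n_o$. The sign plays no role, and we write $+$.

Lift the decomposition to $\tilde F$, regarding the lines of $\partial\tilde F$ as vertices. We give each vertex a {\it place} in $\D$, equivariantly under deck transformations.

\begin{enumerate}[label=(\roman*)]
\item A line of $\partial\tilde F$, directed with $\tilde F$ on its left, is placed at its forward end. This end has the same labels as the line.
\item Orient the closed boundary curves of $\hat A$, and transport the orientations by $\psi$. A vertex on a curve essential in $F$ is placed at the forward end of the lifted curve.
For a null-homotopic curve of $\hat A$ we choose any end, and transport the choice to $\psi\hat A$.
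\item In each orbit of $W$, of period $m$, take one lifted vertex and the lift of $\psi^m$ fixing it. The matching lift of $\sigma^{2m}$ has a fixed point in $\D$, by Brouwer's theorem.
We place the vertex there, and extend the choice by all matching lifts of powers of $\psi$ and $\sigma^2$.
\end{enumerate}

Thus, if $v$ is a vertex of a black triangle, the place of $\psi_ov$ is the image under $g_o$ of the place of $v$.
The labels of a vertex, and the values of $\omega$, are those of its place, with one refinement.
A vertex placed at $o$ is called a {\it star}, and different stars count as different labels (in $\omega$ they all count as $*$). Stars lie over $W$.

A lifted triangle is {\it seen} from $o$ if its three labels are distinct. It is seen from at most one center, and a thin triangle is never seen.
Choose one lift of each center of $F$. For each chosen $o$, let $\zeta_o$ be the sum of the oriented triples of labels of the triangles seen from $o$.
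Its boundary is an integral combination of pairs of labels, which we call {\it chords}.

A triangle is {\it good} if it belongs to a pair $\Delta,\psi\Delta$, where $\Delta$ is black and $\omega=1$ on both. The other non-thin triangles are {\it bad}.
A label $j$ at $o$ is {\it clean} if it occurs in no bad triangle seen from $o$, and the part of $\partial\zeta_o$ with an end at $j$ is exactly $[j-1,j]+[j,j+1]$.

\begin{lemma}\label{lem:clean}
There are $O(b)$ bad triangles in $F$, and in total $O(b)$ numerical labels at the chosen centers are not clean.
\begin{proof}
The contributions of a triangle to $\sum\omega$ and to $\partial\zeta_o$ are cocycles on triples of lifted vertices, invariant under deck transformations.
So their sums do not depend on the triangulation, provided the lines of $\partial\tilde F$ keep their places.
Indeed, the complex of tuples of lifted vertices is acyclic. Hence two equivariant chain maps into it that agree on these lines are equivariantly homotopic, and the two fundamental cycles differ by a boundary.

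We compute the sums on an ideal triangulation of $\mathrm{int}\,F$. At each center with $n_o\ge4$, the $n_o-1$ corners between consecutive crossings of the row span an ideal polygon, whose vertices have consecutive labels.
These polygons have disjoint interiors. Triangulate them and extend to $F$. They contain $e-O(t)$ of the $e$ triangles, and $\omega=1$ on those.
Hence $\sum\omega=e-O(t)$, and the chains $\partial\zeta_o$ differ from $\sum_j[j,j+1]$ by $O(t)$ chords in total.
By (\ref{eq:count}), all but $O(b)$ non-thin triangles have $\omega=1$. Both assertions follow.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:spoke}
Suppose that $10\le j\le n_o-10$ and that the labels $j-2,\dots,j+3$ at $o$ are clean.
Then some black triangle has an edge $xu$, where $x$ is a star with $\psi_ox=x$ and $u$ has label $i=j$ or $j+1$.
Any triangle seen from $o$ and containing $x$ and $u$ has its third label within $2$ of $i$.
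\begin{proof}
Order the labels with the stars last. A good triangle seen from $o$ has labels $l_1<l_2<l_3$, at most one of them a star, and boundary $[l_1,l_2]+[l_2,l_3]-[l_1,l_3]$.
Glue these triples along equal chords with opposite signs, for as long as possible. Each triple is attached by its long side to at most one other, which has a longer long side.
So we get a disjoint union of triangulated polygons, each with its vertices in increasing order and with at most one star.
Their sides are the chords that survive in the boundary of the sum of the good triples.
Hence a clean label is a vertex of exactly one polygon, and our six labels lie in the same polygon $\Pi$.

Let $g$ be the action of $\psi_o$ on labels, and let $y$ be the boundary, modulo $2$, of the sum of the good black triples.
At clean labels, $y+gy$ agrees with $\sum_l[l,l+1]$.
So, in our range, a chord of length $1$ and its image under $g$ have different coefficients in $y$, and any other chord has the same coefficient as its image.

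Suppose that all chords of $y$ at $j$ and at $j+1$ have length $1$ or $2$. At each of these two labels, the two chords of length $2$ have equal coefficients.
As $y$ is a cycle, so do the two chords of length $1$. Then $[j-1,j]$ and its image $[j+1,j+2]$ have equal coefficients, a contradiction.

So $y$ contains a chord $[i,x]$, where $i=j$ or $j+1$, and $x$ is a star or a number at distance at least $3$ from $i$.
Then $y$ also contains $[i-2,g^{-1}x]$ and $[i+2,gx]$, and all three are edges in $\Pi$.
If $x$ were a number, the chords $[i,x]$ and $[i+2,gx]$ would cross. So $x$ is a star, and $gx=x$ because $\Pi$ has only one.
The chord $[i,x]$ comes from the required edge. A triangle as in the last assertion is good, so it lies in $\Pi$, between $[i-2,x]$ and $[i+2,x]$.
\end{proof}
\end{lemma}

We call such edges $xu$, and their deck translates, {\it spokes}. To control the framing at a star, we have to connect it to $\partial\D$, and we do this along spokes.

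A vertex is {\it terminal} if it is a line of $\partial\tilde F$ or lies on a closed boundary curve essential in $F$.
Around every other vertex, the bad triangles divide the edges into {\it fans}. By Lemma~\ref{lem:clean}, there are $O(b)$ fans up to deck transformations.

\begin{lemma}\label{lem:fan}
Let $xu$ and $x'u$ be spokes in the same fan at $u$, with $x\ne x'$, and let $o$ be the place of $x$. Then $\lambda_o(x')$ is a number within $2$ of $\lambda_o(u)$.
\begin{proof}
Go through the fan from $x$ to $x'$. Crossing a bigon or a thin triangle does not change the place of the outer vertex.
So we get vertices $w_0=x,w_1,\dots,w_m=x'$, with $m\ge1$, such that all $\omega(u,w_i,w_{i+1})$ have the same value $\epsilon=\pm1$.
The cocycle identity and $|\omega|\le1$ give, by induction, $\omega(u,w_i,w_j)=\epsilon$ for all $i<j$.

By Lemma~\ref{lem:spoke}, $\lambda_o(w_1)$ is within $2$ of $\lambda_o(u)$. Let $I$ be the closed interval between these two numbers, and suppose that $\lambda_o(w_m)\notin I$.
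Then $\omega_o(u,w_1,w_m)=\omega_o(u,w_1,w_0)$. The same equality holds at any other center $o'$, by (\ref{eq:nest}).
Indeed, if $\lambda_o(o')\in I$, then $w_0$ and $w_m$ have the same label at $o'$, and otherwise $u$ and $w_1$ do.
Summing over the centers gives $\epsilon=-\epsilon$, a contradiction.
\end{proof}
\end{lemma}

\begin{proposition}\label{pro:fixed}
There is a universal constant $C_0$ with the following property. If $e>C_0t$, then there are a center $o$, a lifted apex $x$ fixed by $\psi_o$, and two paths $r,r'$ from $x$ to $\partial\D$, such that:
\begin{enumerate}[label=(\roman*)]
\item the paths lie over $P$, are radial near $x$ and do not return to $x$;
\item $r\cup\psi_or$ and $r'\cup\psi_or'$ meet only in $x$;
\item the labels at $o$ of their endpoints differ from each other, from $1$ and from $n_o$ by at least $10$.
\end{enumerate}
\begin{proof}
Divide the labels at each chosen center into runs of $50$. In the middle of each run of clean labels choose one spoke. We get at least $e/50-O(b)$ spokes.
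Form a graph with one node for each star and each fan, up to deck transformations, and one more node standing for all terminal vertices.
Each chosen spoke joins the node of its star to the node of its other end.
There are $O(b)$ nodes. If the graph has no cycle, then $e\le C_1(qt+e/q)$ with a universal $C_1$. We now fix $q\ge2C_1$ and put $C_0=2C_1q$, so that there is a cycle.

Lift this cycle in both directions from a star $x=x_0$, placed at $o=o_0$. In each direction we get a path of spokes $x_0,u_0,x_1,u_1,\dots$, which is infinite or stops at a terminal vertex.
Let $o_i$ be the place of $x_i$. At $o_i$, for $i\ge1$, the labels of $u_{i-1}$ and $u_i$ differ by at least $40$. By Lemma~\ref{lem:fan}, the labels of $o_{i-1}$ and $o_{i+1}$ are within $2$ of them, respectively.

We claim that every vertex after $x_i$ has a label at $o_i$ within $2$ of that of $u_i$. This is known for $u_i$ and $x_{i+1}$.
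For a later vertex we use induction on its distance from $x_i$. Its label at $o_{i+1}$ is close to that of $u_{i+1}$, so it differs from that of $o_i$.
By (\ref{eq:nest}), its label at $o_i$ is that of $o_{i+1}$. This proves the claim.

In particular the path never returns to $x$. If it is infinite, it is periodic under a non-trivial deck transformation, and it converges to the same end as the $o_i$.
If it stops on a lifted closed curve, we continue it along that curve to the forward end, through vertices that all have the same place.
Otherwise it ends on $\partial\tilde F$. In all cases the label of its endpoint at $o$ is within $3$ of that of $u_0$.

Let $r$ and $r'$ be the two paths. They consist of edges of black triangles, so (i) holds, and their images under $\psi_o$ also consist of edges.
Their first spokes have labels at least $40$ apart, and at least $20$ away from $1$ and $n_o$. This gives (iii).
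It also shows that the two unions in (ii) have no common vertex but $x$.
\end{proof}
\end{proposition}

\section{Framings and the crossing number}\label{sec:main}

\begin{theorem}\label{thm:odd}
If the exterior of a non-split alternating link $L$ has an odd decomposition of size $t$, then $c(L)=O(t)$.
\begin{proof}
We may assume that $L$ is non-trivial. By (\ref{eq:cross}), it is enough to show $e\le C_0t$ for both $S$ and $S'$.
Suppose that this fails for $S$, and take $o$, $x$, $r$, $r'$ from Proposition~\ref{pro:fixed}.
The four fibers starting at the apex under $x$ form a closed curve $\alpha$. It is the core of a tube $V_i$, traversed once or twice.

Near $x$, the map $\psi_o$ comes from four slabs, so it sends radii to radii. Replace $x$ by its circle of directions, turning $\D$ into an annulus.
A lift of $\psi_o$ to the universal cover of this annulus says how each direction at $x$ is turned into its image.
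It thus defines a framing of $\alpha$: carry a direction along the four slabs, then turn it back.
Let $\Psi_1$ be the lift that gives the framing $f_i$. By (\ref{eq:angle}), it turns every direction by at most $4/10$ of a full turn.
Let $\Psi_2$ be the lift that advances the points of $\partial\D$ by two labels, with no extra turns.

We first show that $\Psi_1=\Psi_2$. The map $\Psi_2$ does not move the outer end of a lift of $r$ past the outer end of any lift of $r'$ or $\psi_or'$.
By Proposition~\ref{pro:fixed}(ii), the same is true of the inner ends. The roles of $r$ and $r'$ can be exchanged.
So $\Psi_2$ moves the initial directions of $r$ and $r'$ along disjoint arcs, and one of these is shorter than half a turn.
At that direction the two lifts differ by less than a full turn, so they are equal.
As $f_i$ is odd, the curve $\alpha$ with this framing gives a contractible loop of frames.

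We now deform $\alpha$ into a crossing circle. Insert a collar $F\times I$ between $X$ and $Y$, and extend the isotopies of Lemma~\ref{lem:enclose} over it, preserving the levels.
Then $\alpha$ becomes a union of two fibers of $\E$ and two arcs that cross the collar and $Y$, transversely to the levels.
Write $g_o=g_2g_1$, where $g_1$ and $g_2$ are lifts of $\sigma$, and let $\tilde E$ be the preimage of $E$ in $\tilde F$.
Any two points $p_1,p_2\in\tilde E$, together with paths in $\tilde F$ from $g_1p_1$ to $p_2$ and from $g_2p_2$ to $p_1$, describe an immersed closed curve of this form.
The curve $\alpha$ is one of them, with $p_1=\eta_Xx$ and $p_2=\eta_X\phi x$. Here $\eta_X$ is lifted by its isotopy, and the lift of $\phi$ matches $g_1$.
The crossing circle is another, with $p_1=o$, $p_2=g_1o$ and constant paths.

The point $\eta_Xx$ lies in the component of $\tilde E$ containing $o$. Indeed, the connected set $\eta_X(r\cup r')$ lies in $\tilde E$, and its endpoints have labels $j$ and $j'$ as in Proposition~\ref{pro:fixed}(iii).
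They are separated by the crossing arcs $j-1$, $j$, $j+1$ at $o$, joined by the two segments of $\partial\tilde F$ between them, and all of these lie in the component of $o$.
The same argument, applied to $\eta_X\phi(r\cup r')$, shows that $\eta_X\phi x$ lies in the component of $g_1o$.
Since $\tilde F$ is contractible, $\alpha$ can be deformed into the crossing circle through curves of the above form.

The circle of directions at a point of $\tilde F$ is identified with $\partial\D$, canonically up to homotopy.
So a framing of any curve in this family is specified by a path in $\partial\D$ from $g_oy$ back to $y$, where $y$ is an end.
We keep the short path, going back by two labels, during the whole deformation. On $\alpha$ it gives the framing of $\Psi_2$.
On the crossing circle it undoes the rotation by $4\pi/n_o$, so it gives the framing $0$.
The unknot with framing $0$ gives a non-contractible loop of frames, and we have a contradiction.
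\end{proof}
\end{theorem}

\begin{theorem}\label{thm:hopf}
There is a universal constant $C$ such that every alternating link $L$ satisfies
\[h(L)\le c(L)\le C\,(h(L)+|L|).\]
\begin{proof}
The first inequality holds for all links (see \cite{M1}). For a non-split link, the second follows from Lemma~\ref{lem:decomp} and Theorem~\ref{thm:odd}.
In general, the non-split parts of $L$ are alternating by \cite{Me}. The sum of their Hopf crossing numbers is at most $h(L)$, and the sum of their crossing numbers is at least $c(L)$.
\end{proof}
\end{theorem}

\section{Applications}\label{sec:appl}

\begin{corollary}\label{cor:prime}
There is a universal constant $C$ such that $c(L)\le C\,(h(L)+1)$ whenever $L$ is an alternating knot or a prime non-split alternating link.
\begin{proof}
For $|L|\le2$ this is Theorem~\ref{thm:hopf}. Otherwise $L$ is hyperbolic, by \cite{Me}.
Take a projection with $h(L)$ crossings, and cut $M$ along the tori lying over the boundary of a regular neighborhood of $p(L)$.
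The pieces containing no crossing are Seifert fibered, and the others need $O(h(L))$ tetrahedra.
The Gromov norm is subadditive under gluing along tori, so $M$ has volume $O(h(L))$, as in \cite{CT}.
By \cite{A}, this volume is at least $|L|$ times that of the regular ideal tetrahedron. Hence $|L|=O(h(L))$.
\end{proof}
\end{corollary}

\begin{remark}
The term $|L|$ is needed for composite links. An oval with one arrow, surrounded by $n$ concentric ovals without arrows, is an arrow diagram of an unknot together with $n$ meridians.
This link is alternating, with $c=2n$ and $h=0$.
\end{remark}

Among all knots, infinitely many have $h=0$. The alternating ones behave differently.

\begin{corollary}\label{cor:finite}
For each $n$, only finitely many alternating knots $K$ satisfy $h(K)\le n$.
In particular, changing the arrows of a fixed arrow diagram of a knot produces only finitely many alternating knots.
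\begin{proof}
Such knots have at most $C(n+1)$ crossings.
\end{proof}
\end{corollary}

The next statement confirms the expectation of \cite{M2}, and shows that the upper bounds of \cite{M3} have the right order.

\begin{corollary}
The Hopf crossing numbers of the torus knots $T(2,n)$, of the twist knots with $n$ crossings, and of their mirror images lie between $n/C-1$ and $n$.
More generally, any sequence of distinct alternating knots $K_n$ satisfies
\[\liminf_{n\to\infty}\frac{h(K_n)}{c(K_n)}\ge\frac1C>0.\]
\begin{proof}
The knots in the first assertion have reduced alternating diagrams with $n$ crossings, so their crossing number is $n$. In the second, $c(K_n)$ tends to infinity. Now apply Corollary~\ref{cor:prime}.
\end{proof}
\end{corollary}

A triangulation is an odd decomposition without tubes. So Theorem~\ref{thm:odd} also shows that every triangulation of the exterior of a non-split alternating link has at least a fixed multiple of $c(L)$ tetrahedra.
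This may be compared with the logarithmic bound for the complexity of alternating knots in \cite{PP}, and with the linear bounds for the lens spaces $L_{n,1}$ in \cite{JRT} and \cite{Ch}.

We end with two questions. Together with \cite{M3}, our result puts the least asymptotic value of $h/c$ on alternating knots in the interval $(0,\frac12]$. Is it equal to $\frac12$?
Our argument loses large constant factors and cannot decide this.
Also, does Theorem~\ref{thm:hopf} hold for adequate links? Their state surfaces are essential by \cite{O}, but one would need a replacement for the model of section~\ref{sec:check}.

\end{document}
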